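# Dimension-Free Generalization Bounds for Adversarially Trained Quantum Classifiers, and Their Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without an adversary, the generalization error of a quantum classifier trained on $T$ examples is at most of order $\sqrt{2^{I_2}/T}$, where $I_2$ is the 2-Rényi mutual information of the embedding. Under $p$-Schatten attacks, bounds of this form are known only for sufficiently noisy embeddings. Otherwise, the best known bound has an extra term proportional to the Hilbert space dimension $d$. We remove this term for pure embeddings. For $p\in\{1,\infty\}$ and attacks of trace-distance radius $t<1$, the adversarial generalization error is at most $2(1+t)/(1-t)$ times the non-adversarial bound, and this rate is optimal. For every $p$ and every budget, we also bound the excess error of embeddings that differ from a multiple of the identity by rank $r$. Up to logarithms, it is at most $\sqrt{trM/T}$. The quantity $M$ never exceeds $d$, and for depolarized pure states it is at most the noiseless $2^{I_2}$. Finally, we show that $I_2$ alone cannot control general mixed embeddings: some have $2^{I_2}\le 9$ and uniform adversarial generalization error at least $\epsilon\,d^{1/2-o(1)}/\sqrt T$ under $p=1$ attacks with budget $\epsilon$.

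## I. Introduction

*Motivation:* A quantum classifier measures a state $\rho(x)$ that encodes an input $x$. An adversary with access to this state can replace it by a nearby one that is more often misclassified. Adversarial training responds by minimizing the worst-case loss on the training set [4]. We ask whether the amount of data it needs is set by the information in the embedding or by the dimension $d$, which is exponential in the number of qubits.

*Related Work:* Banchi *et al.* [3] bounded the non-adversarial generalization error in terms of $I_2$. Georgiou, Jose and Simeone [1] extended this bound to attacks with $p\in\{1,\infty\}$, following the Rademacher approach used for classical adversaries [5]. They assume that all eigenvalues of $\rho(x)$ are at least $\epsilon/2$ for $p=1$, or at least $\epsilon$ for $p=\infty$, which excludes pure states. Without this assumption their bound does not vanish with $T$, and they left its improvement open.

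The strongest general result we know is due to Georgiou, Thomas, Jose and Simeone [2, Theorem 3]. For binary classifiers, it bounds the excess error by $O(td/\sqrt T)$, where $t\le\epsilon d^{1-1/p}/2$ is the trace-distance radius of the attack. This term vanishes with $T$, but it is small only when $T\gg t^2d^2$, however little information the embedding carries.

Closed-form robustness certificates for pure states appear in [6], and resolvent formulas for worst-case expectations over Rényi-divergence balls appear in [7]. Our proofs use vector contraction [8], matrix multiplicative weights [9], [10], and the conversion of mistake bounds into covering numbers [11]. The idea that locally decodable codes yield function classes of large Rademacher complexity comes from [12], [13].

*Main Contributions:*

- For pure embeddings and $p\in\{1,\infty\}$, we prove a bound with explicit constants and no dependence on $d$ (Theorem 1).
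- For every $p$ and $\epsilon$, we replace the factor $td$ of [2] by $\sqrt{trM}$, up to logarithms (Theorem 2). No lower bound on the eigenvalues is assumed, and the rank condition need only hold approximately (Corollary 1).
- We show that the rate in Theorem 1 is optimal. We also show that the $p=1$ bound of [1] fails by a polynomial factor in $d$ when its eigenvalue assumption is dropped (Theorem 3).

## II. Problem Formulation

### A. Quantum Classifiers and Attacks

A pair $(x,c)$, with $x$ discrete and $c\in\{1,\dots,K\}$, is drawn from a distribution $P$. The classes need not be equiprobable. The input is embedded as a $d\times d$ density matrix $\rho(x)$, and the classifier is a POVM $\Pi=\{\Pi_c\}$.

A $p$-adversarial attack with budget $\epsilon>0$ may replace $\rho$ by any state $\lambda$ with $\|\lambda-\rho\|_p\le\epsilon$. For an *effect* $E$, meaning $0\le E\le I$, define

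$$f(E,\rho)=\min_\lambda \mathrm{Tr}(E\lambda),\qquad g(E,\rho)=\mathrm{Tr}(E\rho)-f(E,\rho),$$

where the minimum is over these states. The adversarial loss is $\ell_{p,\epsilon}(\Pi,\rho,c)=1-f(\Pi_c,\rho)$. It equals the ordinary error probability plus the *gain* $g(\Pi_c,\rho)$. Both $f$ and $g$ are unchanged when $E$ and $\rho$ are conjugated by the same unitary.

We write $t\in(0,1]$ for any upper bound on $\frac12\|\lambda-\rho(x)\|_1$ over all inputs and allowed attacks. One may always take $t=\min\{1,\epsilon d^{1-1/p}/2\}$. For pure states one may take $t=\min\{1,\epsilon\}$, because $\lambda-\rho$ is traceless and has at most one negative eigenvalue.

### B. Adversarial Generalization Error

Given an i.i.d. training set $\mathcal T=\{(x_n,c_n)\}_{n=1}^T$, let

$$\mathcal G_{p,\epsilon}(\Pi,\mathcal T)=\mathbb E_P[\ell_{p,\epsilon}(\Pi,\rho(x),c)]-\frac1T\sum_{n=1}^T\ell_{p,\epsilon}(\Pi,\rho(x_n),c_n).$$

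A trained POVM depends on $\mathcal T$. We therefore study $\mathcal G^*_{p,\epsilon}=\sup_\Pi\mathcal G_{p,\epsilon}(\Pi,\mathcal T)$, which the proofs in [1] and [2] also control.

Below, $\|\cdot\|$ is the operator or Euclidean norm, and $C$ is an absolute constant that may change between lines.

## III. Preliminaries

Let $\sigma_n$ be independent uniform signs, and let

$$\mathcal R_{p,\epsilon}=\mathbb E\sup_\Pi\frac1T\sum_n\sigma_n\ell_{p,\epsilon}(\Pi,\rho(x_n),c_n).$$

With probability at least $1-\delta$ [14],

$$\mathcal G^*_{p,\epsilon}\le2\mathcal R_{p,\epsilon}+\sqrt{2\ln(2/\delta)/T}.\tag{1}$$

The non-adversarial bound of [3], in the form used in [1], is

$$\mathcal B=2\sqrt{\frac{K\,2^{I_2}}T}+\sqrt{\frac{2\ln(2/\delta)}T},\qquad 2^{I_2}=\Big(\mathrm{Tr}\sqrt{\mathbb E_P\,\rho(x)^2}\Big)^2.$$

We need the estimate behind it. Put $Y_c=\sum_{n:c_n=c}\sigma_n\rho(x_n)$. Symmetry of the signs gives $\mathbb E\sup_E\mathrm{Tr}(EY_c)=\frac12\mathbb E\|Y_c\|_1$. Two applications of the concavity of $A\mapsto\mathrm{Tr}\sqrt A$ give

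$$\sum_c\mathbb E\|Y_c\|_1\le\sum_c\mathrm{Tr}\sqrt{\mathbb E\,Y_c^2}\le\sqrt{KT\,2^{I_2}}.\tag{2}$$

In particular, the right side of (1) is at most $\mathcal B$ when there is no attack.

**Lemma 1** (Maurer [8]). *Let $S$ be countable, and let $F_n:S\to\mathbb R$ and $\phi_n:S\to\ell_2$ satisfy $|F_n(s)-F_n(s')|\le\|\phi_n(s)-\phi_n(s')\|$. Then, with independent signs $\sigma_{nk}$,*

$$\mathbb E\sup_s\sum_n\sigma_nF_n(s)\le\sqrt2\,\mathbb E\sup_s\sum_{n,k}\sigma_{nk}\phi_n(s)_k.$$

We also use the standard inequalities of Massart, McDiarmid and Dudley [14], [15].

## IV. Generalization Bounds for Adversarially Trained Quantum Classifiers

### A. Key Technical Challenge

Under the assumption of [1], the constraint $\lambda\ge0$ is inactive, and the gain does not depend on $x$. In general the constraint is active, and the gain is a nonlinear function of both $E$ and $\rho(x)$. Covering the set of effects, as in [2], then pays for all $d^2$ real parameters of $E$.

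We instead use unitary invariance. If $\rho$ is a low-rank perturbation of a multiple of the identity, the gain depends on $E$ only through its spectrum and the compressions of its spectral projectors to a small subspace. For pure states and $p\in\{1,\infty\}$, we find this dependence explicitly. In general, we show that it is smooth enough for a multiscale argument.

### B. Main Results

**Theorem 1.** *Suppose every $\rho(x)$ is pure and $p\in\{1,\infty\}$. Put $t=\epsilon/2$ if $p=1$ and $t=\epsilon$ if $p=\infty$, and assume $t<1$. With probability at least $1-\delta$,*

$$\mathcal G^*_{p,\epsilon}\le4\,\frac{1+t}{1-t}\sqrt{\frac{K\,2^{I_2}}T}+\sqrt{\frac{2\ln(2/\delta)}T}\le2\,\frac{1+t}{1-t}\,\mathcal B.$$

For example, any attack with $t\le1/3$ costs at most a factor of four over $\mathcal B$, on any number of qubits. To treat other norms and mixed states, we use the following notion.

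**Definition 1.** An embedding has *spike rank* at most $r\ge1$ if

$$\rho(x)=\kappa(x)I+V(x)D(x)V(x)^\dagger,$$

where $\kappa(x)$ is real, $D(x)$ is Hermitian and $V(x):\mathbb C^r\to\mathbb C^d$ is an isometry. We then set

$$M=\inf_W\ \mathbb E_P\|V(x)^\dagger W^{-1}V(x)\|,$$

where $W$ ranges over full-rank density matrices.

States of rank at most $r$, with or without depolarizing noise, have spike rank at most $r$. Taking $W=I/d$, or $W$ approaching a multiple of $\sqrt{\mathbb E\,VV^\dagger}$, gives

$$M\le\min\Big\{d,\ \big(\mathrm{Tr}\sqrt{\mathbb E_P\,V(x)V(x)^\dagger}\big)^2\Big\}.\tag{3}$$

For a pure embedding, the second entry is exactly $2^{I_2}$.

**Theorem 2.** *Let $p\in[1,\infty]$ and $\epsilon>0$, and suppose the embedding has spike rank at most $r$. With probability at least $1-\delta$, we have $\mathcal G^*_{p,\epsilon}\le\mathcal B+\mathcal A$, where*

$$\mathcal A=\sqrt{\frac KT}\Big(C\ln^4(eT)\sqrt{trM}+8t\sqrt{\ln(d+1)}\Big).$$

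Since $M\le d$, this improves on the term $td/\sqrt T$ of [2] whenever $r\ll td$, up to logarithms. When $rM$ is bounded, the dependence on $d$ drops from linear to $\sqrt{\ln d}$.

**Corollary 1.** *Let $\rho(x)$ be any embedding, and let $\tilde\rho(x)$ be an embedding with $\frac12\|\rho(x)-\tilde\rho(x)\|_1\le\eta$ for all $x$, where $0<\eta\le1$. Compute $\mathcal B$ for $\rho$ and $\mathcal A$ for $\tilde\rho$. With probability at least $1-\delta$, the embedding $\rho$ satisfies*

$$\mathcal G^*_{p,\epsilon}\le\mathcal B+\mathcal A+C\eta\min\Big\{1,\ d\sqrt{K\ln(e/\eta)/T}\Big\}.$$

## V. Lower Bounds

**Theorem 3.** *The following hold with two equiprobable classes.*

*(a) For every $p\in[1,\infty]$, $\epsilon\in(0,1)$ and integer $k\ge1$, there are a distribution and a pure embedding with $k/2\le2^{I_2}\le2k$ such that, for $T\ge2k$,*

$$\mathbb E\,\mathcal G^*_{p,\epsilon}\ge\frac{1-\epsilon}{13}\sqrt{\frac{2^{I_2}}T}.$$

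*(b) For every $\zeta>0$ there are a constant $c_\zeta>0$ and infinitely many $d$ with the following property. For every $\epsilon\in(0,1]$, there are a distribution and a $d$-dimensional embedding with $2^{I_2}\le9$ such that, for $T\ge d$,*

$$\mathbb E\,\mathcal G^*_{1,\epsilon}\ge c_\zeta\,\frac{\epsilon\,d^{1/2-\zeta}}{\sqrt T}.$$

By McDiarmid's inequality, $\mathcal G^*_{p,\epsilon}$ falls below its mean by more than $\sqrt{\ln(1/\delta)/(2T)}$ with probability at most $\delta$. The bounds thus also hold with high probability, up to this term.

Part (a) shows that, for fixed $K$ and $\epsilon<1$, Theorem 1 is optimal up to a constant in the worst case over embeddings. In part (b), $\mathcal B=O(1/\sqrt T)$. Hence the bound $\mathcal B+2\epsilon\sqrt{K/T}$ of [1] does not extend uniformly to all embeddings, even with extra logarithmic factors. Moreover, any bound expressed through $I_2$ and $r$ must grow at least as $r^{1/2-o(1)}$, up to logarithms.

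## VI. Examples and Final Remarks

Consider the depolarized embedding $\rho(x)=(1-q)|x\rangle\langle x|+qI/d$ with $q<1$. Its spike rank is one. By (3), $M$ is at most the noiseless value of $2^{I_2}$. This is at most $(1-q)^{-2}$ times the noisy value, since $\rho(x)^2\ge(1-q)^2|x\rangle\langle x|$. Theorem 2 thus covers this family at every budget, including the regime left open in [1].

The table gives the coefficient of $1/\sqrt T$ for $K=2$ and fixed $\delta$, $q$ and $t<1$. The notation $\tilde O$ hides powers of $\ln T$ and $\ln d$.

| Embedding | Attack | Bound of [2] | This paper |
|---|---|---|---|
| Pure | $p\in\{1,\infty\}$ | $O(d)$ | $O(2^{I_2/2})$, optimal |
| Pure or depolarized pure | any $p$ | $O(d)$ | $\tilde O(2^{I_2/2})$ |
| Spike rank $r$ | any $p$ | $O(d)$ | $\tilde O(\sqrt{rd})$ |
| Worst case with $2^{I_2}\le9$ | $p=1$, $\epsilon\le1$ | $O(d)$ | at least $d^{1/2-o(1)}$ |

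For general noise, suppose every $\rho(x)$ is within trace distance $\eta$ of a state of rank $2^H$. By Corollary 1, $\tilde O(Kd\,2^H/\eta^2)$ examples give generalization error $O(\eta)$ under every attack considered here.

It was suggested in [1] that the eigenvalue assumption may be only a device of the proof. Our results confirm this for pure and depolarized pure states, up to logarithms, and refute it for general mixed states.

Two limitations remain. For embeddings far from low spike rank, we do not improve the upper bound of [2], and the worst-case coefficient lies between $d^{1/2-o(1)}$ and $d$. Also, Theorem 3 concerns uniform bounds, and does not show that a particular training algorithm overfits.

## Appendix A: Proof of Theorem 1

Let $\rho=|\psi\rangle\langle\psi|$. The traceless matrix $\lambda-\rho$ has at most one negative eigenvalue, whose modulus equals both $\|\lambda-\rho\|_\infty$ and $\frac12\|\lambda-\rho\|_1$. For both values of $p$, the attack constraint is therefore $\lambda\ge\rho-tI$.

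**Lemma 2.** *Let $\alpha$ be the least eigenvalue of $E$. Put $A=E-\alpha I$ and $h(\nu)=\langle\psi|\nu A(A+\nu)^{-1}|\psi\rangle$. Then*

$$f(E,\rho)=\alpha+\sup_{\nu>0}\ \nu\Big[\frac{1-t^2}{\max\{1-h(\nu)/\nu,\ 1-t\}}-1\Big].\tag{4}$$

*Proof.* The state $(1-s)\rho+sI/d$ is strictly feasible for $0<s<t$. Semidefinite duality gives

$$f(E,\rho)-\alpha=\sup\{\mathrm{Tr}[Y(\rho-tI)]-a:\ 0\le Y\le A+aI\}.$$

Feasibility forces $a\ge0$, and restricting to $a>0$ does not change the supremum.

For fixed $a$, the maximum of $\mathrm{Tr}[Y(\rho-tI)]$ is the sum of the positive eigenvalues of $(A+a)^{1/2}(\rho-tI)(A+a)^{1/2}$. This matrix has exactly one positive eigenvalue. That eigenvalue is at least $b>0$ if and only if

$$\langle\psi|(A+a)\,[t(A+a)+b]^{-1}|\psi\rangle\ge1.$$

Set $\nu=a+b/t$ and $G(\nu)=\langle\psi|(A+\nu)^{-1}|\psi\rangle$. The last condition becomes $b\le t(1-t)/G(\nu)$, and $a>0$ becomes $b<t\nu$. The objective is $b-a=b(1+t)/t-\nu$. Optimizing over $b$ and using $\nu G(\nu)=1-h(\nu)/\nu$ gives (4). ∎

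Put $\beta=(1+t)/(1-t)$. The expression under the supremum in (4) is $\beta$-Lipschitz in $h(\nu)$.

Let $z=1/(1+\nu)$ and $m_k=\langle\psi|A(I-A)^k|\psi\rangle$. A geometric series gives $h(\nu)=(1-z)\sum_{k\ge0}z^km_k$. For two effects, distinguished by a prime, Cauchy–Schwarz and $\sum_k(k+1)z^{2k}=(1-z^2)^{-2}$ yield

$$\sup_\nu|h(\nu)-h'(\nu)|\le\Big(\sum_{k\ge0}\frac{(m_k-m_k')^2}{k+1}\Big)^{1/2}.$$

Thus Lemma 1 applies to $f-\alpha$, with features $\beta m_k/\sqrt{k+1}$. By continuity, a countable dense set of effects suffices.

We have $0\le A(I-A)^k\le a_kI$, where $a_0=1$ and $a_k=1/(2(k+1))$ for $k\ge1$. Also $0\le\alpha\le1$ and $\alpha\sum_{n:c_n=c}\sigma_n=\mathrm{Tr}(\alpha Y_c)$. For each class $c$, it follows that

$$\mathbb E\sup_E\sum_{n:c_n=c}\sigma_nf(E,\rho(x_n))\le\Big(1+\sqrt2\,\beta\sum_{k\ge0}\frac{a_k}{\sqrt{k+1}}\Big)\frac{\mathbb E\|Y_c\|_1}2\le2\beta\,\mathbb E\|Y_c\|_1,$$

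because the series is below $1.81$. Summing over classes and using (2) gives $\mathcal R_{p,\epsilon}\le2\beta\sqrt{K2^{I_2}/T}$. Now apply (1). ∎

## Appendix B: Proof of Theorem 2 and Corollary 1

Every allowed perturbation $\tau=\lambda-\rho$ is traceless with $\|\tau\|_1\le2t$. Hence $g$ is $2t$-Lipschitz in $E$ for the operator norm, and

$$0\le E-E'\le\theta I\quad\Longrightarrow\quad|g(E,\rho)-g(E',\rho)|\le t\theta.\tag{5}$$

Both statements hold on the whole unitary orbit of each $\rho(x)$.

### A. Smoothness of the Gain

**Lemma 3.** *For every $p$, $\epsilon$, $E$ and $\rho$, there is a matrix $Z$ with $0\le Z\le3I$ such that, for all states $\rho'$,*

$$g(E,\rho')\le g(E,\rho)+\mathrm{Tr}[Z(\rho'-\rho)].$$

*Proof.* First let $1<p<\infty$, and let $\lambda=\rho+\tau$ be optimal. Slater's condition holds, so there are multipliers $Z\ge0$, $\kappa\in\mathbb R$ and $\mu\ge0$ with

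$$H:=E-Z=\kappa I-\mu\,\mathrm{sgn}(\tau)|\tau|^{p-1},\qquad Z\lambda=0,\qquad\mu(\|\tau\|_p-\epsilon)=0.$$

If $\lambda'=\rho'+\tau'$ is an allowed attack on $\rho'$, Hölder's inequality gives $\mathrm{Tr}(H\tau')\ge-\mu\epsilon^p=\mathrm{Tr}(H\tau)$. Hence

$$\mathrm{Tr}(E\lambda')\ge\mathrm{Tr}(H\lambda')\ge\mathrm{Tr}(H\rho')+\mathrm{Tr}(H\tau)=f(E,\rho)+\mathrm{Tr}[H(\rho'-\rho)].$$

This is the claimed inequality. It remains to show $H\ge-2I$.

If $\mu=0$, then $H=\kappa I$ with $\kappa=\mathrm{Tr}(E\lambda)\ge0$. Otherwise $\tau\ne0$. Work in a common eigenbasis of $\tau$ and $H$, with eigenvalues $\tau_i$ and $h_i\le1$. Since $Z\tau Z=-Z\rho Z\le0$, every $i$ with $\tau_i>0$ satisfies

$$\tau_i(E_{ii}-h_i)^2\le\sum_{k:\tau_k<0}|\tau_k|\,|E_{ik}|^2.\tag{6}$$

Moreover, $\sum_{k\ne i}|E_{ik}|^2\le E_{ii}-E_{ii}^2\le1/4$ for every $i$.

Suppose $\kappa\le-1/2$. Then $h_i<-1/2$ whenever $\tau_i>0$. Summing (6) gives $\mathrm{Tr}\,\tau_+<\mathrm{Tr}\,\tau_-$, which contradicts $\mathrm{Tr}\,\tau=0$. So $\kappa>-1/2$.

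Now suppose some $h_i<-2$. Then $\kappa-h_i>3/2>h_k-\kappa$ for all $k$. Thus $\tau_i>0$, and $\tau_i>|\tau_k|$ whenever $\tau_k<0$. Inequality (6) gives $4\tau_i\le\tau_i/4$, again a contradiction.

Finally, the gains for exponents $p$ and $p'$ differ by at most a factor $d^{|1/p-1/p'|}$, as one sees by shrinking perturbations. The cases $p=1$ and $p=\infty$ follow by taking a convergent subsequence of the matrices $Z$. ∎

**Lemma 4.** *Let $E,E'$ be effects with $0\le E-E'\le\theta I$, and put $u(\rho)=g(E,\rho)-g(E',\rho)$. For every embedded state $\rho$ and unitary $U$,*

$$|u(U\rho U^\dagger)-u(\rho)|\le10\sqrt{t\theta}\,\|U-I\|.$$

*Proof.* Let $\Omega$ be anti-Hermitian with $\|\Omega\|\le1$, and write $X_s=e^{s\Omega}Xe^{-s\Omega}$. The second derivative of $X_s$ has trace norm at most $4\|X\|_1$, and its derivatives are traceless. Fix $s_0$.

Rotating the optimal perturbation at $s_0$ along with the state gives

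$$g(E,\rho_s)\ge g(E,\rho_{s_0})+a_1(s-s_0)-2t(s-s_0)^2$$

for some $a_1$. Here we used $\|E-I/2\|\le1/2$. Lemma 3 and $\|Z-3I/2\|\le3/2$ give

$$g(E',\rho_s)\le g(E',\rho_{s_0})+a_2(s-s_0)+3(s-s_0)^2$$

for some $a_2$. With $a=a_1-a_2$, we obtain for all real $s$

$$u(\rho_s)\ge u(\rho_{s_0})+a(s-s_0)-5(s-s_0)^2.$$

By (5), $|u|\le t\theta$. Choosing $s-s_0=a/10$ therefore gives $a^2\le40t\theta$, as in Landau's interpolation inequality.

This holds at every $s_0$, so subdividing an interval shows that $s\mapsto u(\rho_s)$ is $\sqrt{40t\theta}$-Lipschitz. Finally, $U=e^{s\Omega}$ for some such $\Omega$ and some $0\le s\le\frac\pi2\|U-I\|$. ∎

### B. Alignment by Unitaries

**Lemma 5.**

*(i) If $V,V':\mathbb C^r\to\mathbb C^d$ are isometries, some unitary $U$ satisfies $UV=V'$ and $\|U-I\|\le4\|V-V'\|$.*

*(ii) Let $X,X'$ be $m\times r$ contractions with $\big|\|Xv\|-\|X'v\|\big|\le\xi$ for all unit vectors $v$, where $\xi>0$. Then some $m\times m$ unitary $Y$ satisfies $\|YX'-X\|\le4\xi\,(1+\max\{0,\ln(1/\xi)\})$.*

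*Proof.* (i) Put $\xi=\|V-V'\|$. If $\xi\ge1/2$, any unitary with $UV=V'$ works. Otherwise let

$$F=V'V^\dagger+(I-V'V'^\dagger)(I-VV^\dagger).$$

Then $FV=V'$ and $F^\dagger FV=V$. Also

$$F-I=(V'-V)V^\dagger-V'(V'-V)^\dagger(I-VV^\dagger),$$

so $\|F-I\|\le2\xi<1$. The polar factor $U=F|F|^{-1}$ maps $V$ to $V'$, and $\|U-F\|=\|I-|F|\|\le2\xi$.

(ii) We may assume $\xi\le1$. Put $A=X^\dagger X$ and $B=X'^\dagger X'$. We use

$$\sqrt A-\sqrt B=\frac2\pi\int_0^\infty\big[s^2(B+s^2)^{-1}-s^2(A+s^2)^{-1}\big]\,ds.$$

The integrand is bounded in three ranges.

- For $s\le\xi$, its norm is at most $1$.
- For $\xi\le s\le1$, the hypothesis gives $B\le(1+\xi/s)A+2\xi sI$. Hence $B+s^2\le(1+2\xi/s)(A+s^2)$, and likewise with $A$ and $B$ exchanged. Inverting bounds the norm by $2\xi/s$.
- For $s\ge1$, the resolvent identity and $\|A-B\|\le2\xi$ bound the norm by $2\xi/s^2$.

Therefore $\|\sqrt A-\sqrt B\|\le\xi':=2\xi(1+\ln(1/\xi))$.

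Pad $X$ and $X'$ with zero rows so that they have at least $r$ rows. By polar decomposition, some unitary maps the padded $X'$ to within $\xi'$ of the padded $X$. Let $Y_1$ be its top-left $m\times m$ block, and $Y_2$ the block below. Then $\|Y_1X'-X\|\le\xi'$ and $\|Y_2X'\|\le\xi'$.

Write $Y_1=Y|Y_1|$ with $Y$ unitary. Since $(I-|Y_1|)^2\le I-|Y_1|^2=Y_2^\dagger Y_2$, we have $\|(Y-Y_1)X'\|\le\xi'$. Hence $\|YX'-X\|\le2\xi'$. ∎

### C. Covering Numbers of Measurements

Fix a full-rank density matrix $W$ and isometries $V_1,\dots,V_N:\mathbb C^r\to\mathbb C^d$. Put $s_n=\|V_n^\dagger W^{-1}V_n\|\ge1$.

**Lemma 6.** *For $0<\gamma\le1$, the $J$-outcome projective measurements can be partitioned into at most*

$$\big(1+2NJ(3/\gamma)^{2r}\big)^{4\ln J/\gamma^2}$$

*cells, such that any two measurements $\{E_j\}$, $\{E_j'\}$ in one cell satisfy*

$$\big|\|E_jV_nv\|-\|E_j'V_nv\|\big|\le4\gamma\sqrt{s_n}$$

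*for all $j$, $n$ and unit vectors $v$.*

*Proof.* Associate with a measurement the state $\omega=\bigoplus_jW^{1/2}E_jW^{1/2}$. Let $\omega_0=(I_J/J)\otimes W$. Since $\omega\le J\omega_0$, operator monotonicity of the logarithm gives $\mathrm{Tr}[\omega(\ln\omega-\ln\omega_0)]\le\ln J$.

Choose a $\gamma$-net of the unit sphere of $\mathbb C^r$ with at most $(3/\gamma)^{2r}$ points. For $v$ in the net, form the test vectors

$$w=|j\rangle\otimes W^{-1/2}V_nv/\sqrt{s_n}.$$

They satisfy $\|w\|\le1$ and $w^\dagger\omega w=\|E_jV_nv\|^2/s_n$.

Start with $\hat\omega=\omega_0$. For a test vector $w$, write $a=w^\dagger\omega w$ and $b=w^\dagger\hat\omega w$. While some test vector has $|\sqrt a-\sqrt b|>\gamma$, take the first one and update

$$\hat\omega\leftarrow\exp(\ln\hat\omega+\mu ww^\dagger),\qquad\mu=\frac{\gamma\,\mathrm{sgn}(a-b)}{2\max\{\gamma,\sqrt b\}}.$$

The potential $\mathrm{Tr}[\omega(\ln\omega-\ln\hat\omega)]+\mathrm{Tr}\,\hat\omega-1$ is nonnegative by Klein's inequality, and it starts at a value at most $\ln J$. By the Golden–Thompson inequality and $e^y\le1+y+y^2$ for $|y|\le1$, one update changes it by at most

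$$-|\mu|\,|a-b|+\mu^2b\le-\gamma^2/2+\gamma^2/4.$$

Here we used $|a-b|\ge\gamma\max\{\gamma,\sqrt b\}$. There are thus at most $4\ln J/\gamma^2$ updates.

The final $\hat\omega$ is determined by the sequence of test vectors and signs. Group measurements according to this sequence, which gives the stated number of cells. Within a cell, the required difference is at most $2\gamma\sqrt{s_n}$ on the net. Passing to all unit vectors adds at most $2\gamma$. ∎

### D. Multiscale Decomposition and Chaining

Fix the states $\rho_1,\dots,\rho_N$ of one class, where $1\le N\le T$, together with their isometries $V_n$. Put $S=\sum_ns_n\ge N$, $\Lambda=\ln(eT)$ and $k_*=\lceil\log_2T\rceil$. We claim that

$$\mathbb E_\sigma\sup_E\sum_n\sigma_ng(E,\rho_n)\le C\Lambda^4\sqrt{trS}+4t\sqrt{N\ln(d+1)}.\tag{7}$$

*Decomposition.* Obtain $E^{(k)}$ by rounding each eigenvalue of $E$ down to the set $\{0,2^{-k},\dots,1-2^{-k}\}$. Then $E^{(0)}=0$, the matrix $E^{(k-1)}$ is a function of $E^{(k)}$, and $0\le E^{(k)}-E^{(k-1)}\le2^{-k}I$. Define

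$$g_k(E,\rho)=g(E^{(k)},\rho)-g(E^{(k-1)},\rho).$$

By (5), $|g_k|\le t2^{-k}$, and $g$ differs from $\sum_{k=1}^{k_*}g_k$ by at most $t/T$. This remainder contributes at most $t$ to (7).

*Diameter of a cell.* Fix $k$ and put $J=2^k\le2T$. Let $E_1,\dots,E_J$ be the spectral projectors of $E^{(k)}$, some possibly zero. For now, also fix their ranks.

Let $E$ and $E'$ have these ranks and lie in the same cell of Lemma 6. For each $n$, apply Lemma 5(ii) to $E_jV_n$ and $E_j'V_n$ for every $j$, and take the direct sum of the resulting unitaries. This gives a unitary $Y$ with $YE_j'Y^\dagger=E_j$ for all $j$. The $J$ errors have orthogonal ranges, so

$$\|YV_n-V_n\|\le16\sqrt J\,\gamma\sqrt{s_n}\,\ln(e/\gamma).$$

Unitary invariance gives $g_k(E',\rho_n)=g_k(E,Y\rho_nY^\dagger)$. By Definition 1, $Y\rho_nY^\dagger$ depends on $Y$ only through $YV_n$. Lemma 5(i) therefore lets us replace $Y$ by a unitary within $4\|YV_n-V_n\|$ of the identity. Lemma 4, with $\theta=1/J$, now yields

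$$|g_k(E,\rho_n)-g_k(E',\rho_n)|\le640\,\gamma\sqrt{ts_n}\,\ln(e/\gamma).\tag{8}$$

The factors $\sqrt J$ and $1/\sqrt J$ have cancelled, so (8) is the same at every scale.

*Chaining.* Take $\gamma=2^{-i}$ for $1\le i\le k_*$. By Lemma 6 and (8), the vectors $(g_k(E,\rho_n))_n$ fall into at most $\exp(Cr\Lambda^24^i)$ cells, each of Euclidean diameter at most $C\Lambda2^{-i}\sqrt{tS}$. For $i=0$, use a single cell, whose diameter is at most $\sqrt{tS}$.

Choose a representative in each cell, and write each vector as a telescoping sum along its representatives. By Massart's lemma, each of the $k_*$ links contributes at most $C\Lambda^2\sqrt{trS}$ to the expected supremum. The final residual contributes at most $C\Lambda\sqrt{tS}$. Thus, for fixed ranks,

$$\mathbb E_\sigma\sup_E\sum_n\sigma_ng_k(E,\rho_n)\le C\Lambda^3\sqrt{trS}.$$

*Union over ranks.* There are at most $(d+1)^J$ choices of ranks. For each choice, changing one sign changes the supremum by at most $2t/J$. By McDiarmid's inequality, the supremum is sub-Gaussian with variance proxy $Nt^2/J^2$. Maximizing over the choices therefore adds at most $t\sqrt{2N\ln(d+1)/J}$. Summing over $k\le k_*$ proves (7).

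*Conclusion.* The adversarial loss is the ordinary loss plus $g$. Sum (7) over the $K$ classes, and apply the Cauchy–Schwarz and Jensen inequalities. Taking the infimum over $W$ gives

$$\mathcal R_{p,\epsilon}\le\mathcal R_{p,0}+\mathcal A/2.$$

Together with (1) and (2), this proves Theorem 2. ∎

### E. Proof of Corollary 1

By Lemma 3, applied in both directions, the difference $g(E,\rho(x))-g(E,\tilde\rho(x))$ is at most $3\eta$ in absolute value. Its Rademacher complexity is therefore at most $3\eta$.

The difference is also $4$-Lipschitz in $E$. As in the covering argument of [2], the effects have an operator-norm $\gamma$-net of size at most $(3/\gamma)^{d^2}$. For a class with $N$ examples, Dudley's inequality bounds the expected supremum of the signed sum by

$$Cd\sqrt N\int_0^{3\eta}\sqrt{\ln(12/\gamma)}\,d\gamma\le C\eta d\sqrt{N\ln(e/\eta)}.$$

Sum over classes, and apply (7) to $\tilde\rho$. ∎

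## Appendix C: Proof of Theorem 3

Both constructions use a distribution with mass $1/2$ on $(x_0,2)$ and mass $1/(2k)$ on each of $(x_1,1),\dots,(x_k,1)$.

**Lemma 7.** *Suppose there are POVMs $\Pi^b$, $b\in\{0,1\}^k$, whose adversarial loss is $\ell_0$ at $x_0$ and $\ell_1+\mu b_i$ at $x_i$, where $\ell_0$, $\ell_1$ and $\mu>0$ are constants. Then $\mathbb E\,\mathcal G^*_{p,\epsilon}\ge(\mu/9)\sqrt{k/T}$ for $T\ge2k$.*

*Proof.* Let $N_i$ count the occurrences of $x_i$, and put $Z_i=T/(2k)-N_i$. Then

$$\mathcal G_{p,\epsilon}(\Pi^b,\mathcal T)=\mathcal G_{p,\epsilon}(\Pi^0,\mathcal T)+\frac\mu T\sum_ib_iZ_i,$$

and the first term has mean zero. The variance $v$ of $Z_i$ satisfies $v\ge T/(4k)\ge1/2$, so $\mathbb EZ_i^4\le3v^2+v\le5v^2$. Hölder's inequality gives $\mathbb E(Z_i)_+=\frac12\mathbb E|Z_i|\ge\frac12\sqrt{v/5}$. Choose $b_i=1$ exactly when $Z_i>0$. ∎

### A. Pure Embeddings

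Take an orthonormal basis consisting of $|*\rangle$ and the vectors $|i,0\rangle,|i,1\rangle$ for $1\le i\le k$. Embed $x_0$ as $|*\rangle$ and $x_i$ as $|i,0\rangle$. Let $\Pi_1^b=\sum_i|i,b_i\rangle\langle i,b_i|$ and $\Pi_2^b=I-\Pi_1^b$.

By unitary invariance, the loss at $x_0$ is constant, and the loss at $x_i$ depends only on $b_i$. The latter is $1$ for $b_i=1$ and at most $\epsilon$ for $b_i=0$. Moreover, $2^{I_2}=(\sqrt k+1)^2/2$. Lemma 7 with $\mu\ge1-\epsilon$ proves part (a). ∎

### B. Mixed Embeddings

*The code.* Fix an integer $m\ge9$ with $9/(2m)\le\zeta$. Let $Q\ge4$ be a power of two, and put $N=Q^m$. Consider the homogeneous polynomials $\phi$ of degree $Q-1$ on $\mathbb F_Q^m$. They define a space of functions of dimension

$$k=\binom{Q+m-2}{m-1}\ge\frac{Q^{m-1}}{(m-1)!}.$$

Hence there are nonzero points $v_1,\dots,v_k$ at which the values of $\phi$ can be prescribed freely.

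The sum $\sum_{a\in\mathbb F_Q}a^j$ is $0$ for $0\le j<Q-1$ and $1$ for $j=Q-1$. This gives the Reed–Muller line identity

$$\sum_{a\in\mathbb F_Q}\phi(y+av)=\phi(v).$$

Let $\chi:\mathbb F_Q\to\{\pm1\}$ be a nontrivial additive character. For $b\in\{0,1\}^k$, choose $\phi$ with $\chi(\phi(v_i))=(-1)^{b_i}$ for all $i$, and set $z_y=\chi(\phi(y))$. The product of the signs $z_y$ along every line in direction $v_i$ is then $(-1)^{b_i}$.

*The classifiers.* Take an orthonormal basis consisting of $|*\rangle$ and the vectors $|y,0\rangle,|y,1\rangle$ for $y\in\mathbb F_Q^m$. Thus $d=2N+1$. Define

$$S_b=\sum_yz_y\big(|y,1\rangle\langle y,0|+|y,0\rangle\langle y,1|\big),\qquad\Pi_1^b=\tfrac12\big(I-|*\rangle\langle*|\big)+\theta S_b,$$

where $\theta=1/(8Q^2)$, and let $\Pi_2^b=I-\Pi_1^b$.

*The embedding.* Order each line in direction $v_i$ cyclically as $y_1,\dots,y_Q$, and form

$$u_j=\big(|y_j,1\rangle+|y_{j+1},0\rangle\big)/\sqrt2.$$

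Over all these lines we obtain $N$ orthonormal vectors. Let $R_i$ be the projector onto their span, and set

$$\rho(x_i)=\epsilon R_i/N+(1-\epsilon)|*\rangle\langle*|,\qquad\rho(x_0)=|*\rangle\langle*|.$$

Since $\mathbb E\,\rho(x)^2\le N^{-2}(I-|*\rangle\langle*|)+|*\rangle\langle*|$, we have $2^{I_2}\le9$.

*Unitary equivalence.* The loss at $x_0$ does not depend on $b$, since the pairs $(\Pi_2^b,\rho(x_0))$ are all unitarily equivalent.

Negating both basis vectors that appear in $u_j$ preserves $R_i$ and flips the signs $z_{y_j}$ and $z_{y_{j+1}}$. Up to a unitary, the pair $(\Pi_1^b,\rho(x_i))$ therefore depends only on $b_i$. Denote the two possible values of $f(\Pi_1^b,\rho(x_i))$ by $f_0$ and $f_1$.

*The compressed spectrum.* Write $R=R_i$ and $X=RS_bR$. On each line, $X$ is half the adjacency matrix of a signed cycle, because $u_j^\dagger S_bu_{j-1}=z_{y_j}/2$. Its eigenvalues on that line are

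$$\cos\big((2j+b_i)\pi/Q\big),\qquad0\le j<Q.$$

They are symmetric about zero. Since $4$ divides $Q$, summing their absolute values shows that $a_{b_i}:=\|X\|_1/N$ takes the values

$$a_0=\frac2Q\cot\frac\pi Q,\qquad a_1=\frac2{Q\sin(\pi/Q)}.$$

In particular, $a_1-a_0=\frac2Q\tan\frac\pi{2Q}\ge\pi/Q^2$.

*The attack value.* We claim that

$$\frac\epsilon4-\frac{\epsilon\theta a_{b_i}}2-4\epsilon\theta^2\le f_{b_i}\le\frac\epsilon4-\frac{\epsilon\theta a_{b_i}}2.\tag{9}$$

For the upper bound, take the $N/2$ eigenvectors of $X$ in the range of $R$ with the largest eigenvalues, and move their weight to $|*\rangle$. This perturbation has trace norm $\epsilon$ and attains the right side of (9).

For the lower bound, let $X_\pm\ge0$ be the positive and negative parts of $X$, and put

$$H=(\tfrac12-4\theta^2)R-\theta X_-.$$

Then $0\le H\le I/2$. On the complement of $|*\rangle$, write $\Pi_1^b-H$ in block form with respect to $R$. Its first diagonal block is $\theta X_++4\theta^2R\ge4\theta^2R$. Its second diagonal block is at least $1/4$, and its off-diagonal block has norm at most $\theta$. Hence $H\le\Pi_1^b$.

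Every allowed attack $\lambda$ therefore satisfies

$$\mathrm{Tr}(\Pi_1^b\lambda)\ge\mathrm{Tr}(H\lambda)\ge\mathrm{Tr}(H\rho(x_i))-\epsilon/4,$$

and the last expression is the left side of (9).

*Conclusion.* By (9),

$$f_0-f_1\ge\epsilon\theta\Big(\frac\pi{2Q^2}-4\theta\Big)\ge\frac\epsilon{8Q^4}.$$

For $T\ge d\ge2k$, Lemma 7 gives

$$\mathbb E\,\mathcal G^*_{1,\epsilon}\ge\frac{\epsilon\,Q^{(m-9)/2}}{72\sqrt{(m-1)!\,T}}.$$

Since $Q^m\ge d/3$ and $9/(2m)\le\zeta$, part (b) follows. ∎

## References

[1] P. Georgiou, S. T. Jose and O. Simeone, "Adversarial quantum machine learning: An information-theoretic generalization analysis," arXiv:2402.00176, 2024.

[2] P. Georgiou, A. M. Thomas, S. T. Jose and O. Simeone, "On the generalization of adversarially trained quantum classifiers," arXiv:2504.17690, 2025.

[3] L. Banchi, J. Pereira and S. Pirandola, "Generalization in quantum machine learning: A quantum information standpoint," *PRX Quantum*, vol. 2, 040321, 2021.

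[4] S. Lu, L.-M. Duan and D.-L. Deng, "Quantum adversarial machine learning," *Phys. Rev. Research*, vol. 2, 033212, 2020.

[5] D. Yin, K. Ramchandran and P. Bartlett, "Rademacher complexity for adversarially robust generalization," *ICML*, 2019.

[6] M. Weber, N. Liu, B. Li, C. Zhang and Z. Zhao, "Optimal provable robustness of quantum classification via quantum hypothesis testing," arXiv:2009.10064, 2020.

[7] L. Rey-Bellet, "Quantum robustness via sandwiched Rényi divergences," arXiv:2611.12738, 2026.

[8] A. Maurer, "A vector-contraction inequality for Rademacher complexities," arXiv:1605.00251, 2016.

[9] K. Tsuda, G. Rätsch and M. K. Warmuth, "Matrix exponentiated gradient updates for on-line learning and Bregman projection," *JMLR*, vol. 6, 2005.

[10] S. Aaronson, X. Chen, E. Hazan, S. Kale and A. Nayak, "Online learning of quantum states," *NeurIPS*, 2018.

[11] T. Zhang, "Covering number bounds of certain regularized linear function classes," *JMLR*, vol. 2, 2002.

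[12] J. Briët, A. Naor and O. Regev, "Locally decodable codes and the failure of cotype for projective tensor products," arXiv:1208.0539, 2012.

[13] J. Briët, Z. Dvir and S. Gopi, "Outlaw distributions and locally decodable codes," arXiv:1609.06355, 2016.

[14] S. Shalev-Shwartz and S. Ben-David, *Understanding Machine Learning*. Cambridge University Press, 2014.

[15] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*. Oxford University Press, 2013.
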